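\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\MGLB}{\mathbf{MGLB}}
\newcommand{\MGrzB}{\mathbf{M}^+\mathbf{GrzB}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\E}{\mathrel{E}}

\title{A short proof of the finite axiomatization of
$\mathbf{GL}\times\mathbf{S5}$ and $\mathbf{Grz}\times\mathbf{S5}$}
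\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezhanishvili and Khan that
$\GL\times\Sfive=[\GL,\Sfive]$ and that $\Grz\times\Sfive$ is the extension of
$[\Grz,\Sfive]$ by the modal Casari formula. The two logics are treated together,
and each non-theorem is refuted directly on a finite product frame.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The product of two modal logics is specified by a class of frames, so finding axioms
for it is a problem in its own right (see, e.g., \cite{GKWZ}). Products of the form
$\bL\times\Sfive$ are of special interest because they describe the one-variable
formulae of predicate modal logic that are valid over $\bL$-frames with constant
domains. The natural candidate for an axiomatization is the commutator $[\bL,\Sfive]$,
which adds to the axioms of the two factors the requirement that their modalities
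commute. This candidate works whenever $\bL$ is Kripke complete and Horn axiomatizable
\cite[Thm.~5.9]{GKWZ}. That result covers neither the G\"odel--L\"ob logic $\GL$ nor
the Grzegorczyk logic $\Grz$, and Gabbay and Shehtman \cite[p.~137]{GS} asked whether
their products with $\Sfive$ are finitely axiomatizable.

Bezhanishvili and Khan \cite{BK25} answered both questions affirmatively. They showed
that $\GL\times\Sfive$ is the commutator, and that for $\Grz\times\Sfive$ one further
axiom suffices, namely the G\"odel translation of the monadic Casari formula. Their
proof, the only one known to us, has several stages. A selective filtration through
strongly maximal points, extending that of \cite{BK24}, produces a possibly infinite
countermodel, which is then shown to have bounded depth. Local tabularity turns it into
a finite one. Finally, product countermodels are obtained from the theorem on Horn
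axiomatizable logics, combined in the case of $\Grz$ with a translation into $\GL$.

We give a proof that needs none of these stages. Fix a finite set of formulae. Each
$\Sfive$-cluster of the canonical model determines a \emph{quasistate}, the set of types
of its points. Call a quasistate \emph{realizable} if it occurs at the root of a finite
product model. As there are only finitely many quasistates, the set $U$ of points whose
quasistate is not realizable is defined by a formula, and the axioms can be applied to
that formula. If $U$ were nonempty, they would yield a cluster in $U$ all of whose
required witnesses lie outside $U$. But then product models for these witnesses exist,
and placing a new root below them realizes the quasistate of the cluster. So $U$ is
empty, and completeness follows. The only facts we quote are textbook ones, recalled in
Section~\ref{sec:prelim}.

Several ingredients come from earlier work. Types, quasistates, and the device of
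duplicating points to make room for witnesses belong to the quasimodel method of
\cite{GKWZ}, and the passage to the set of unrealizable quasistates is in the spirit of
Pratt's elimination of types \cite{Pra}. The use of maximal points of definable sets is
due to Fine \cite{Fin} and Esakia \cite{Esa}. In the absence of the Barcan formula, the
finite model property (fmp) of the corresponding logics was proved by Japaridze
\cite{Jap} and by Bezhanishvili, Brantley, and Ilin \cite{BBI}. The latter paper
identified the role of the Casari formula, and the $\Grz$ case of our
Theorem~\ref{thm:exit} is a weak form of its result on clean clusters
\cite[Lem.~4.8]{BBI}, for which we give a direct proof. Closest in method is the recent
work of Chopoghloo, Fern\'andez-Duque, Joosten, and Santiago-Fern\'andez \cite{CFJS} on
the expanding product of $\GL$ with itself, where L\"ob's axiom is applied to formulae
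describing finite vertical frames in order to make a selection process terminate. Our
contribution is to apply the axioms once, to the formula expressing unrealizability, so
that no selection process is needed.

Section~\ref{sec:prelim} fixes notation and checks soundness. In Section~\ref{sec:exit}
we find the cluster described above, and in Section~\ref{sec:glue} we build the product
model for it. These two steps are combined in Section~\ref{sec:main} to give the
axiomatizations and the fmp with respect to product frames.

\section{Preliminaries}\label{sec:prelim}

Formulae are built from propositional variables using $\neg$, $\wedge$, and two
modalities $\Diamond$ and $\exists$, whose duals are $\Box$ and $\forall$. They are
interpreted in frames $(X,R,E)$, with $R$ interpreting $\Diamond$ and an equivalence
relation $E$ interpreting $\exists$. We write $R[x]$ for the set of $R$-successors of
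$x$, and $E[x]$ for the $E$-cluster of $x$.

We take the L\"ob and Grzegorczyk axioms in their contrapositive forms:
\[
\GL=\mathbf{K4}+\Diamond p\to\Diamond(p\wedge\neg\Diamond p),
\qquad
\Grz=\mathbf{S4}+p\to\Diamond\bigl(p\wedge\Box(\Diamond p\to p)\bigr).
\]
The $\GL$-frames are the strict orders, and the $\Grz$-frames the posets, that have no
infinite strictly ascending chain (see, e.g., \cite[Ch.~3]{CZ}).

\begin{defn}\cite[p.~126]{GKWZ}
For a frame $\fF=(W,\prec)$ and a nonempty set $D$, the \emph{product frame}
$\fF\times D$ is $(W\times D,R,E)$, where
\[
(w,d)\R(w',d')\iff w\prec w'\text{ and }d=d',
\qquad
(w,d)\E(w',d')\iff w=w'.
\]
The logic $\bL\times\Sfive$ consists of the formulae valid in $\fF\times D$ for all
$\bL$-frames $\fF$ and all nonempty $D$.
\end{defn}

Allowing an arbitrary $\Sfive$-frame as the second factor gives the same logic, since
such a product is a disjoint union of frames of the above form.

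\begin{defn}\cite[Secs.~2, 3]{BK25}
The \emph{commutator} $[\bL,\Sfive]$ is the least normal bimodal logic containing $\bL$
for $\Diamond$, $\Sfive$ for $\exists$, and
$\exists\Diamond p\leftrightarrow\Diamond\exists p$. The \emph{Casari formula} is
\[
\mathsf{cas}=\Box\forall\bigl(\Box(\Box p\to\Box\forall p)\to\Box\forall p\bigr)
\to\Box\forall p.
\]
We put $\MGLB=[\GL,\Sfive]$ and $\MGrzB=[\Grz,\Sfive]+\mathsf{cas}$.
\end{defn}

From now on, $(\bL,\bM)$ is either $(\GL,\MGLB)$ or $(\Grz,\MGrzB)$.

\begin{prop}\label{prop:sound}
$\bM\subseteq\bL\times\Sfive$.
\end{prop}

\begin{proof}
The axioms of the commutator are clearly valid in product frames. For $\mathsf{cas}$,
consider a model on $\fF\times D$, where $\fF=(W,\le)$ is a $\Grz$-frame, and suppose
that $(w,d)\not\models\Box\forall p$. Let $v$ be maximal among the points $v\ge w$ such
that $(v,e)\not\models p$ for some $e$, and fix such an $e$. Then $\Box p$ and
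$\Box\forall p$ fail at $(v,e)$, while $\Box\forall p$ holds at $(u,e)$ for all $u>v$.
Hence $\Box(\Box p\to\Box\forall p)\to\Box\forall p$ fails at $(v,e)$, and so the
antecedent of $\mathsf{cas}$ fails at $(w,d)$.
\end{proof}

For the rest of the paper, $(X,R,E)$ is the frame of the canonical model of $\bM$, and
truth at points of $X$ refers to that model. We use two standard facts, given by the
canonical model theorem and the canonicity of Sahlqvist formulae (see, e.g.,
\cite[Ch.~4]{BRV}). First, a formula belongs to $\bM$ iff it is true at every point of
$X$. Second, $E$ is an equivalence relation, $R$ is transitive, $R$ is reflexive if
$\bL=\Grz$, and left and right commutativity hold:
\begin{enumerate}
\item[(LC)] if $x\E y\R z$, then $x\R u\E z$ for some $u$;
\item[(RC)] if $x\R y\E z$, then $x\E u\R z$ for some $u$.
\end{enumerate}
A set $U\subseteq X$ is \emph{definable} if it is the set of points at which some
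formula is true, and \emph{$E$-saturated} if it is a union of $E$-clusters.

Fix a finite set $S$ of formulae that is closed under subformulae.

\begin{defn}
The \emph{type} of a point $x$ of any model is $t(x)=\{\psi\in S\mid x\models\psi\}$.
The \emph{quasistate} of $x\in X$ is $q(x)=\{t(y)\mid y\in E[x]\}$. A formula
$\Diamond\psi$ is \emph{pending} in a type $s$ if $\Diamond\psi\in s$ and, in case
$\bL=\Grz$, also $\psi\notin s$.
\end{defn}

Both types and quasistates are described by formulae. For $s\subseteq S$ and a set $T$
of subsets of $S$, let
\[
\delta_s=\bigwedge_{\psi\in s}\psi\wedge\bigwedge_{\psi\in S\setminus s}\neg\psi,
\qquad
\chi_T=\bigwedge_{s\in T}\exists\delta_s\wedge\forall\bigvee_{s\in T}\delta_s.
\]
Then $x\models\delta_s$ iff $t(x)=s$, and $x\models\chi_T$ iff $q(x)=T$.

\section{Witnesses outside a definable set}\label{sec:exit}

In this section we prove the one consequence of the L\"ob, Grzegorczyk, and Casari
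axioms that we need.

\begin{thm}\label{thm:exit}
Let $U\subseteq X$ be nonempty, definable, and $E$-saturated. Then there is $x\in U$
such that, whenever $y\in E[x]$ and $\Diamond\psi$ is pending in $t(y)$, some
$z\in R[y]\setminus U$ satisfies $\psi$.
\end{thm}

\begin{proof}
Let $\gamma$ define $U$. Since $U$ is $E$-saturated, (LC) gives
\begin{equation}\label{eq:sat}
x\models\neg\Diamond\gamma\text{ and }x\E y\implies y\models\neg\Diamond\gamma.
\tag{$*$}
\end{equation}

Suppose that $\bL=\GL$. By L\"ob's axiom, each point of $U$ either satisfies
$\gamma\wedge\neg\Diamond\gamma$ or has a successor that does. Take any
$x\models\gamma\wedge\neg\Diamond\gamma$. By \eqref{eq:sat}, no $y\in E[x]$ has a
successor in $U$, so $x$ is as required.

Now suppose that $\bL=\Grz$, and let
\[
\pi=\bigvee_{s\subseteq S}\Box(\gamma\to\delta_s).
\]
Thus, $\pi$ holds at a point iff all its successors in $U$ have the same type. In
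particular, $\pi$ implies $\Box\pi$ because $R$ is transitive.

\begin{clm}\label{clm:dense}
If $y\models\Diamond\gamma$, then some point of $R[y]\cap U$ satisfies $\pi$.
\end{clm}

\begin{proof}[Proof of the claim]
For $u\in X$, let $N(u)=\{t(w)\mid w\in R[u]\cap U\}$. Choose $u\in R[y]\cap U$ with
$|N(u)|$ least, and put $\alpha=\gamma\wedge\delta_{t(u)}$. Since $u\models\alpha$, the
Grzegorczyk axiom gives $v\in R[u]$ with
$v\models\alpha\wedge\Box(\Diamond\alpha\to\alpha)$. In particular, $v\in R[y]\cap U$.
Let $w\in R[v]\cap U$. Then $w\in R[y]\cap U$ and $N(w)\subseteq N(u)$, so $N(w)=N(u)$
by the choice of $u$. As $t(u)\in N(u)$, we obtain $w\models\Diamond\alpha$, and hence
$w\models\alpha$. Thus, $t(w)=t(u)$ for all such $w$, and so $v\models\pi$.
\end{proof}

\begin{clm}\label{clm:casari}
Some $x\in U$ satisfies $\forall\pi$.
\end{clm}

\begin{proof}[Proof of the claim]
Suppose not. By reflexivity, $\Box\forall\pi$ then fails at every point of $U$. We show
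that every $y\in X$ satisfies
\[
\beta=\Box(\Box\pi\to\Box\forall\pi)\to\Box\forall\pi.
\]
If $y\models\Diamond\gamma$, then by Claim~\ref{clm:dense} some successor of $y$ lies in
$U$ and satisfies $\Box\pi$, so the antecedent of $\beta$ fails at $y$. If
$y\models\neg\Diamond\gamma$, then $y\models\Box\forall\neg\Diamond\gamma$ by
transitivity and \eqref{eq:sat}. Since $\neg\Diamond\gamma$ implies $\pi$, the
consequent of $\beta$ holds at $y$.

Therefore, $\Box\forall\beta$ is true everywhere. But
$\Box\forall\beta\to\Box\forall\pi$ is an instance of $\mathsf{cas}$, so
$\Box\forall\pi$ is true everywhere. This is a contradiction, as $U\ne\varnothing$.
\end{proof}

Take $x$ as in Claim~\ref{clm:casari}. Let $y\in E[x]$, let $\Diamond\psi$ be pending in
$t(y)$, and choose $z\in R[y]$ with $z\models\psi$. Then $t(z)\ne t(y)$ because
$y\not\models\psi$. Since $y\models\pi$ and $y\in R[y]\cap U$, it follows that
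$z\notin U$.
\end{proof}

\section{Gluing product models}\label{sec:glue}

We now show how to realize a quasistate once the quasistates of its witnesses have been
realized. A \emph{root} of $\fF=(W,\prec)$ is a point $r$ such that $r\prec w$ for all
$w\ne r$.

\begin{defn}
A quasistate $T$ is \emph{realizable} if there are a finite $\bL$-frame $\fF$ with root
$r$, a finite nonempty set $D$, and a model on $\fF\times D$ in which
$\{t(r,d)\mid d\in D\}=T$.
\end{defn}

\begin{lem}\label{lem:glue}
Let $x\in X$. Suppose that, whenever $y\in E[x]$ and $\Diamond\psi$ is pending in
$t(y)$, there is $z\in R[y]$ such that $z\models\psi$ and $q(z)$ is realizable. Then
$q(x)$ is realizable.
\end{lem}

\begin{proof}
For each of the finitely many realizable quasistates fix a model realizing it, and let
$m\ge1$ bound the sizes of the sets $D$ in these models. Put
\[
A=q(x)\times\{0,\dots,m\},
\]
and write $t_a$ for the first coordinate of $a\in A$. We will realize $q(x)$ with $A$ as
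the second factor.

\begin{clm}\label{clm:child}
Let $a\in A$ and let $\Diamond\psi$ be pending in $t_a$. Then there are a finite
$\bL$-frame $\fF$ with root $r$ and a model $\fN_{a,\psi}$ on $\fF\times A$ such that
\begin{enumerate}[(1)]
\item $(r,a)\models\psi$;
\item for all $b\in A$ and $\Diamond\theta\in S$, if
$(r,b)\models\theta\vee\Diamond\theta$, then $\Diamond\theta\in t_b$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of the claim]
Choose $y\in E[x]$ of type $t_a$, and then $z\in R[y]$ as in the hypothesis of the
lemma. Consider the fixed model realizing $q(z)$, based on $\fF\times D$ with root $r$.
Say that $b\in A$ \emph{fits} $d\in D$ if there are $u,w\in X$ with $u\R w$, $t(u)=t_b$,
and $t(w)=t(r,d)$. We make three observations.
\begin{itemize}
\item The element $a$ fits some $d_0$ with $\psi\in t(r,d_0)$. Indeed, take $d_0$ with
$t(r,d_0)=t(z)$.
\item Each $b\in A$ fits some $d\in D$. Indeed, $t_b=t(u)$ for some $u\in E[y]$. By
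(LC), $u\R w$ for some $w\in E[z]$, and $t(w)\in q(z)$ is the type of some $(r,d)$.
\item For each $d\in D$, at least $m+1$ elements of $A$ fit $d$. Indeed, $t(r,d)=t(w)$
for some $w\in E[z]$. By (RC), $u\R w$ for some $u\in E[y]$, and so all the pairs
$(t(u),i)$ fit $d$.
\end{itemize}
Since $|D|\le m$, the last observation lets us choose pairwise distinct elements
$b_d\in A\setminus\{a\}$, for $d\in D$, such that $b_d$ fits $d$. Define
$f\colon A\to D$ by sending $a$ to $d_0$, each $b_d$ to $d$, and every other element to
something that it fits. Then $f$ is onto, and each $b$ fits $f(b)$.

Let $\fN_{a,\psi}$ be the model on $\fF\times A$ in which a variable is true at $(v,b)$
iff it is true at $(v,f(b))$. Because $f$ is onto, $(v,b)\mapsto(v,f(b))$ is a
p-morphism, so these two points satisfy the same formulae. Now (1) holds as $f(a)=d_0$.
For (2), take $u\R w$ with $t(u)=t_b$ and $t(w)=t(r,f(b))=t(r,b)$. If
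$(r,b)\models\theta\vee\Diamond\theta$, then $w\models\theta\vee\Diamond\theta$, and so
$u\models\Diamond\theta$ by transitivity.
\end{proof}

Take the disjoint union of the frames $\fF$ given by the claim, one for each pair
$(a,\psi)$ with $\Diamond\psi$ pending in $t_a$ (there may be no such pair). Add a new
point $r^*$ below all other points, irreflexive if $\bL=\GL$ and reflexive if
$\bL=\Grz$. The result is a finite $\bL$-frame $\fF^*$ with root $r^*$. Define a model
on $\fF^*\times A$ by keeping the valuations of the models $\fN_{a,\psi}$ and making a
variable $p$ true at $(r^*,b)$ iff $p\in t_b$. Each $\fN_{a,\psi}$ is a generated
submodel, so truth at its points is unchanged.

It remains to show, by induction on $\eta\in S$, that for all $b\in A$,
\[
(r^*,b)\models\eta\iff\eta\in t_b.
\]
Variables and Boolean connectives are immediate, as $t_b$ is the type of a point of $X$.

Let $\eta=\exists\theta$. By the induction hypothesis, $(r^*,b)\models\exists\theta$ iff
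$\theta\in t_c$ for some $c\in A$, that is, iff $\theta$ holds somewhere in $E[x]$.
Since $t_b$ is the type of a point of $E[x]$, this is equivalent to
$\exists\theta\in t_b$.

Let $\eta=\Diamond\theta$, and suppose that $\Diamond\theta\in t_b$. If $\Diamond\theta$
is pending in $t_b$, then $(r^*,b)\models\Diamond\theta$ by Claim~\ref{clm:child}(1) for
$\fN_{b,\theta}$. Otherwise $\bL=\Grz$ and $\theta\in t_b$, so
$(r^*,b)\models\Diamond\theta$ by the induction hypothesis and the reflexivity of $r^*$.
Conversely, suppose that $(v,b)\models\theta$ for a successor $v$ of $r^*$. If $v=r^*$,
then $\bL=\Grz$ and $\theta\in t_b$ by the induction hypothesis, so
$\Diamond\theta\in t_b$ because the canonical relation $R$ is reflexive. Otherwise $v$
lies in one of the frames $\fF$, whose root $r$ then satisfies
$(r,b)\models\theta\vee\Diamond\theta$. Thus, $\Diamond\theta\in t_b$ by
Claim~\ref{clm:child}(2).

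Consequently, $\{t(r^*,b)\mid b\in A\}=q(x)$.
\end{proof}

\section{Product FMP and axiomatization}\label{sec:main}

The results of the previous two sections now fit together.

\begin{thm}\label{thm:fmp}
Each $\varphi\notin\bM$ is refuted on a product $\fF\times D$ of a finite $\bL$-frame
$\fF$ and a finite set $D$.
\end{thm}

\begin{proof}
Let $S$ be the set of subformulae of $\varphi$, and let
\[
U=\{x\in X\mid q(x)\text{ is not realizable}\}.
\]
This set is $E$-saturated, and it is defined by the disjunction of the finitely many
formulae $\chi_T$ with $T$ an unrealizable quasistate. If $U$ were nonempty,
Theorem~\ref{thm:exit} would give $x\in U$ satisfying the hypothesis of
Lemma~\ref{lem:glue}. Then $q(x)$ would be realizable, contrary to $x\in U$. Hence
$U=\varnothing$.

Since $\varphi\notin\bM$, there is $x\in X$ with $\varphi\notin t(x)$. A model realizing
$q(x)$ has a point of type $t(x)$, and $\varphi$ fails at that point.
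\end{proof}

This is the converse of Proposition~\ref{prop:sound}, and we arrive at the main theorem
of \cite{BK25}.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item $\GL\times\Sfive=[\GL,\Sfive]$; that is, $\GL\times\Sfive$ is product matching.
\item $\Grz\times\Sfive=[\Grz,\Sfive]+\mathsf{cas}$.
\end{enumerate}
Moreover, both logics are complete with respect to their finite product frames.
\end{thm}

Two further results of \cite{BK25} follow at once. Let $\varphi^+$ be obtained from
$\varphi$ by recursively replacing each $\Diamond\psi$ with $\psi\vee\Diamond\psi$.

\begin{cor}
\leavevmode
\begin{enumerate}[(1)]
\item $\MGLB$ and $\MGrzB$ have the fmp and are decidable.
\item $\varphi\in\MGrzB$ iff $\varphi^+\in\MGLB$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Both logics have the fmp by Theorem~\ref{thm:main}, and a finitely axiomatizable
logic with the fmp is decidable.

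(2) The finite posets are exactly the reflexive closures $\fF^r$ of the finite strict
orders $\fF$. By induction on $\varphi$, under any valuation $\varphi$ holds at a point
of $\fF^r\times D$ iff $\varphi^+$ holds at that point of $\fF\times D$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
Bezhanishvili and Khan also prove the fmp of $[\Grz,\Sfive]$ itself, without the Casari
formula, and axiomatize the products of finite depth. Our proof of
Theorem~\ref{thm:main} does not pass through these results, and we do not reprove them.
\end{rmk}

\end{document}
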